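\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\bd}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tm}{\tilde\mu}
\newcommand{\tl}{\tilde\lambda}

\title{Common Branched Covers of Prime Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which sets of cyclic branched covers classify prime knots. For each $n\ge 3$, at most one other knot has the same $n$--fold cover as a given prime knot. Such a knot exists for at most two values of $n$, and these are coprime. In the other direction, for all coprime $n,m\ge 3$ we describe two distinct prime knots with the same $2$--fold, $n$--fold and $m$--fold covers. Thus the covers of degrees $3$ and $6$ determine every prime knot, while those of degrees $2$, $3$ and $4$ do not.
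\end{abstract}

\section{Introduction}

Our subject is the cyclic branched covers of a knot, and how many of them are needed to recover it.

Let $K$ be a knot in $S^3$, and write $\Sigma_n(K)$ for the $n$--fold cyclic cover of $S^3$ branched over $K$. Three--manifolds will be oriented, and homeomorphisms and group actions will be smooth and orientation preserving. Knots are unoriented unless we say otherwise, and are taken up to isotopy. A knot $K'\ne K$ with $\Sigma_n(K')\cong\Sigma_n(K)$ is an {\it $n$--twin} of $K$. A set of degrees is {\it determining} if no two prime knots are twins in all of those degrees.

Twins are plentiful. Reversing one summand of a composite knot changes none of its covers, which is why we consider prime knots. Mutation does not change the double cover \cite{V}. There is also a construction in every degree, due to Nakanishi \cite{N} and Sakuma \cite{S}. Take a link of two unknots with linking number prime to $n$, and lift each component to the $n$--fold cover branched over the other. The two resulting knots have the same $n$--fold cover, and they are often distinct.

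Nevertheless, Kojima \cite{Ko1} showed that two distinct prime knots are separated by their covers of large enough degree. His bound depends on the knots. Boileau and Flapan asked whether some fixed set $\{2,\dots,N\}$ is determining (see \cite{BF} and \cite[Problem 1.75]{K}), and this leads to the problem of finding all the determining sets.

Much is known for hyperbolic knots. By work of Zimmermann \cite{Z1,Z2} and Mecchia \cite{Me}, such a knot has at most one twin in each degree $n\ge3$, and has twins in at most two of these degrees. Paoluzzi \cite{P2} proved that any three covers determine it, the double cover being allowed. She also showed that prime alternating knots have no twins in degrees $n\ge3$ \cite{P3}. For arbitrary prime knots the best result we know is that of Boileau and Paoluzzi \cite{BP}, which concerns {\it odd prime} degrees: there is at most one twin in each, and there are twins in at most two. Hence any three odd primes form a determining set, and $N=7$ will do. See \cite{P4} for a recent survey.

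Here we solve the problem completely. {\it A set of degrees is determining if and only if it contains either three integers greater than $2$, or two integers greater than $2$ with a common factor.} So two well chosen covers suffice, the three--cover theorem for hyperbolic knots fails for prime knots, and the least possible $N$ is $5$.

Some of our arguments resemble one in the study of cosmetic surgery by Bleiler, Hodgson and Weeks \cite[Theorem 1 and Lemma 2]{BHW}. They use Mostow rigidity to turn a coincidence between closed manifolds into an isometry of a cusped one. Poincar\'e duality supplies a slope which this isometry must preserve, and so its derivative on the cusp is $\pm1$. We use such a slope at each torus of the JSJ decomposition of a cover. In Section 2 it lets us fill the pieces equivariantly and pass symmetries from one piece to the next. In Section 3 a similar cusp argument shows that our examples are distinct. We borrow two ideas: the use of Sylow subgroups is Zimmermann's, and the plan of converting a twin into a symmetry of part of the knot exterior is from \cite{BP}.

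\section{Twins of prime knots}

\begin{theorem}\label{main}
Let $K$ be a prime knot. For each $n\ge3$ it has at most one $n$--twin. It has an $n$--twin for at most two values of $n\ge3$, and if there are two then they are coprime.
\end{theorem}

We shall use the following standard facts. Hyperbolic manifolds and orbifolds are complete and of finite volume.

\begin{itemize}
\item[(A)] A finite group action on $S^3$ is conjugate to a linear one. A finite group action on a hyperbolic $3$--manifold is conjugate to an isometric one, and in the cusped case the conjugating map can be taken isotopic to the identity. See \cite{BPo,DL}.

\item[(B)] Remove at least one component of a hyperbolic link from $S^3$, and give the others cone orders at least $3$. The resulting orbifold is hyperbolic. A hyperbolic knot with cone order $n\ge3$ also gives a hyperbolic orbifold, except for the figure eight knot with $n=3$, which gives a flat one. These are consequences of the orbifold theorem \cite{BPo}.

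\item[(C)] Only the unknot has $\Sigma_n(K)=S^3$. A non-trivial knot is prime if and only if $\Sigma_n(K)$ is irreducible. These follow from the Smith conjecture and the equivariant sphere theorem \cite{MB}.

\item[(D)] Put $d_p=\gcd(n,p)$, $d_q=\gcd(n,q)$ and $D=d_pd_q$. The $n$--fold cover of the $(p,q)$ torus knot, $q>0$, is Seifert fibred with Euler number $-D^2/npq$. Its base is a $D$--fold cover of $S^2(n,|p|,q)$ and has genus $(d_p-1)(d_q-1)/2$. There is one cone point of order $n/D$, coming from the knot, together with $d_q$ of order $|p|/d_p$ and $d_p$ of order $q/d_q$. These three orders are pairwise coprime, and points of order $1$ are ignored. See \cite{NR}.
\end{itemize}

The JSJ tori of the exterior of $K$ cut $S^3$ into {\it pieces}, and we call the piece containing $K$ the {\it root}. We recall their description from \cite{Bu}. Each torus bounds a solid torus containing $K$ on one side. On the other it bounds a knot exterior, whose meridian and longitude we call $\mu$ and $\lambda$. A piece other than the root has one {\it upper} boundary torus, facing the root. All other boundary tori of a piece are {\it lower}. Filling a piece along $\mu$ on its upper torus, if it has one, and along $\lambda$ on its lower tori gives $S^3$ again. The cores of the lower fillings then form an unlink.

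After removing $K$, each piece is hyperbolic, a torus knot exterior, a cable space or a composing space. Since $K$ is prime, the root is not a composing space. In a composing space the fibre is $\mu$ on every boundary torus. In a torus knot exterior or cable space of type $(p,q)$ the fibre is $pq\mu+\lambda$ on the upper torus. In a cable space it is $p\mu+q\lambda$ on the lower torus, where $q\ge2$ and $p\ne0$.

Fix $n\ge3$ and let $M=\Sigma_n(K)$, with covering group $C$. The fixed circle of $C$ is its {\it axis}. By (B), the components of the preimages of the pieces are the JSJ pieces of $M$. Those that are Seifert fibred and have boundary have hyperbolic base orbifolds, so their fibrations are unique up to isotopy. Covering translations preserving such a piece preserve the orientation of its fibres.

Each of the knot exteriors above lifts to copies of its $d$--fold cyclic cover, for some $d$ dividing $n$. We call these copies {\it lower branches}. A lower branch has a single boundary torus, with a basis $\tm,\tl$ projecting to $d\mu,\lambda$, and its stabiliser acts on this torus by the translations through multiples of $\tm/d$. In particular every JSJ torus of $M$ separates, so the pieces of $M$ form a tree. If the torus is $C$--invariant, we call the side containing the axis an {\it upper branch}.

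By Poincar\'e duality, a manifold bounded by one torus has exactly one slope that dies in rational homology, its {\it longitude}. For a lower branch this is $\tl$, and for an upper branch it is $\tm$. Given a piece $V$ of $M$ and a torus $T\subset\bd V$, the {\it filling slope} on $T$ is the longitude of the side of $T$ not containing $V$. These slopes depend only on $M$, so every homeomorphism respects them. Let $\widehat V$ be the closed manifold obtained by filling along them. If $C$ preserves $V$, its action extends to $\widehat V$ and makes $\widehat V$ an $n$--fold cyclic cover of $S^3$ branched over a knot, possibly trivial. The axis lies in $V$ when $V$ covers the root, and otherwise it is the core of the upper filling.

We need one more observation.

\begin{itemize}
\item[(E)] Suppose a connected horizontal surface in a Seifert fibred piece meets one boundary torus in a single curve of a given slope, and meets the others in their filling slopes. Its degree over the base is the distance from the given slope to the fibre. Hence its genus and its number of boundary curves are determined by the piece and the slopes.
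\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K'$ be an $n$--twin of $K$. It is prime by (C). Identify its cover with $M$, and let $C'$ be its covering group.

Suppose first that $M$ has no JSJ tori and is not hyperbolic. By (B) and (D), either $M$ is flat and both knots are the figure eight, or both are torus knots. In the second case (D) shows that $M$ is not a lens space and has non-zero Euler number, so its Seifert invariants over an orientable base are unique \cite{NR}. They determine $D$. Indeed, in genus zero $D$ is the largest multiplicity of a cone order. In positive genus $n/D$ is the only order occurring exactly once, or is $1$ if there is no such order. The Euler number now gives $pq$, and the Euler characteristic of the base gives $1/|p|+1/q$. So $K'=K$, a contradiction.

In the remaining cases we may assume, after an isotopy, that $C$ and $C'$ have the same pieces.

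\medskip
{\it Step 1. After conjugation, $C'$ preserves the root piece of $C$.}
Both groups preserve the centre of the tree of pieces. Neither inverts an edge, since each fixes a vertex. So both preserve some piece $V$. Suppose $V$ is not the root piece of $C$, and let $T$ be its upper torus for $C$. We find a conjugate of $C'$ preserving both $V$ and $T$. It then preserves the next piece towards the root, and we repeat.

Suppose $V$ is hyperbolic. By (A) we may take both groups to act on $V$ by isometries, so that they generate a finite group $G$ there. Every element of $G$ extends to a homeomorphism of $M$. Hence $G$ respects the filling slopes and acts on $\widehat V$. By Lemma \ref{sylow} below, some $G$--conjugate of $C'$ commutes with $C$ on $\widehat V$. This conjugate preserves the axis of $C$, and so preserves $T$.

Suppose $V$ is Seifert fibred. If $V$ has one boundary torus, or if $V/C'$ is a composing space, then $C'$ preserves each boundary torus already. Otherwise $V/C'$ is a cable piece, so no filling slope is a fibre. Then $V/C$ is not a composing space, and must be a cable piece as well. By Lemma \ref{cable}, with the groups interchanged, $V$ is not the root piece of $C'$. Let $T'$ be its upper torus for $C'$. If $T'=T$, or if $V$ has just two boundary tori, we are done. If not, $C$ is transitive on the boundary tori other than $T$, and $C'$ on those other than $T'$. So some element of $\langle C,C'\rangle$ takes $T'$ to $T$, and we conjugate by it.

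\medskip
From now on $V$ is the root piece of $C$, and $C'$ preserves it.

\medskip
{\it Step 2. The theorem holds when the root is a cable piece of type $(p,q)$.}
No filling slope is a fibre, so $V/C'$ is not a composing space. It is not a root cable piece, for then $K'=K$ by Lemma \ref{match}(c). By Lemma \ref{cable} it is therefore a torus knot exterior, and $n=|p|$. Thus only one degree can occur. Any two twins in this degree have covering groups that preserve the torus $\bd V$ and have their axes outside $V$. They are equal by Lemma \ref{match}(a).

\medskip
{\it Step 3. When the root is hyperbolic, the $n$--twin is unique.}
As in Step 1, we may assume that $C$ and $C'$ are isometric on $V$ and commute on $\widehat V$. They are different groups there, by Lemma \ref{match}(b). Treat the group $C''$ of any other $n$--twin in the same way. Lemma \ref{sylow} gives $C'=C''$ on $\widehat V$. Their common axis is either the core of a filling or lies in $V$. The two twins are equal by part (a) or part (b) of Lemma \ref{match} respectively.

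\medskip
{\it Step 4. When the root is hyperbolic, at most two degrees occur, and they are coprime.}
Fill the root to obtain $S^3$. Then $K$ becomes a knot $k$, the cores form an unlink $U$, and $R=S^3-(k\cup U)$ is hyperbolic. Let $\Gamma$ be the finite group of isometries of $R$ that extend to $S^3$ preserving $k$ and its orientation. None of this depends on $n$.

Let $a$ and $a'$ be the axes in $\widehat V$ of the commuting groups $C$ and $C'$ of Step 3. They are disjoint by Lemma \ref{sylow}. So $C'$ descends to a group $\Pi$ of order $n$ on $\widehat V/C=S^3$, rotating about the circle $b=a'/C$ and preserving $U$ and the oriented knot $k$. By (A) we may assume $\Pi\subset\Gamma$. The circle $b$ is either a component of $U$ or a simple closed geodesic of $R$. In both cases $R-b$ is hyperbolic \cite{Ko2}.

We claim that $\Pi$ is the whole pointwise stabiliser $\Pi^+$ of $b$ in $\Gamma$. The group $\Pi^+$ is cyclic, so $\Pi^+/\Pi$ acts on $S^3/\Pi=\widehat V/CC'$. The $3$--sphere $\widehat V/C'$ is the $n$--fold cyclic cover of this space branched over the image of $k$. So the lifts of the elements of $\Pi^+/\Pi$ form a finite group $\Gamma'$ acting on $\widehat V/C'$. It preserves the oriented circle $a/C'$ and the circle $a'/C'$. It also preserves the unlink $U'$ formed by the lower cores for $C'$, since these are all the cores other than $a'$.

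The covering translations in $\Gamma'$ rotate about $a/C'$. If $\Pi^+\ne\Pi$, a suitable lift of a non-trivial element of $\Pi^+/\Pi$ rotates about $a'/C'$. By Lemma \ref{sphere}(b), the complement of these two circles and $U'$ is then not hyperbolic. But this complement and $R-b$ have a common finite cover, namely $\widehat V$ with $a$, $a'$ and all the cores removed. This contradiction proves the claim.

Thus $n$ is the order of the pointwise stabiliser of an axis of $\Gamma$ other than $k$. By Lemma \ref{sphere}(a) there are at most two such axes. If there are two, then $\Gamma$ is cyclic. Their pointwise stabilisers meet trivially, so they have coprime orders.

It remains to prove the four lemmas.
\end{proof}

\begin{lemma}\label{sphere}
Let a finite group $\Gamma$ act on $S^3$ preserving an oriented knot $k$. Call the non-empty fixed sets of its non-trivial elements its axes.
\begin{itemize}
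\item[\rm(a)] There are at most two axes. Each is an unknot, and two of them form a Hopf link. If $k$ is not an axis, then $\Gamma$ is cyclic.
\item[\rm(b)] Suppose the union $H$ of the axes is non-empty. If $U$ is an invariant unlink disjoint from $H$, possibly empty, then $S^3-(H\cup U)$ is not hyperbolic.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A finite group preserving an oriented circle in a $3$--manifold acts faithfully by translations on its unit normal torus, so it is abelian. It acts on the circle itself through a cyclic group. This gives the last assertion.

Make $\Gamma$ linear. An abelian subgroup of $SO(4)$ is either conjugate into $SO(2)\times SO(2)$, which is what we want, or contains three half-turns about perpendicular axes through a point. In the second case one of the three acts trivially on $k$, since the action on $k$ is cyclic. The other two then reverse $k$, which is not allowed.

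(b) If $U$ is empty this follows from (a). Otherwise the equivariant loop theorem \cite{MY} gives a compressing disc $\Delta$ for the exterior of $U$ whose translates are equal or disjoint. The stabiliser of $\Delta$ acts freely on $\bd\Delta$, so it acts on $\Delta$ by rotations about one point. Every point of $\Delta\cap H$ is fixed by a non-trivial element of this stabiliser. Hence $\Delta$ meets $H$ at most once, and transversely. It gives an essential disc or annulus in the exterior of $H\cup U$.
\end{proof}

\begin{lemma}\label{sylow}
Let a finite group $G$ act on a closed $3$--manifold $N$, and let $n\ge3$. Let $C,C'\subset G$ be the covering groups of $n$--fold cyclic covers $N\to S^3$ branched over knots. Then some $G$--conjugate of $C'$ commutes with $C$. Moreover, at most one such covering group in $G$ other than $C$ commutes with $C$, and its axis is disjoint from that of $C$.
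\end{lemma}

\begin{proof}
Choose a divisor $d$ of $n$ that is an odd prime or is $4$, and let $\ell$ be the prime dividing $d$. Let $a$ be the axis of $C$, and let $Z\subset G$ be the abelian group preserving $a$ and its orientation. An element reversing $a$ is a half-turn at a point of $a$. So every element of order at least $3$ that preserves $a$ lies in $Z$.

Apply Lemma \ref{sphere}(a) to $Z/C$ and the knot $a/C$. At most one circle other than $a/C$ is the axis of an $\ell$--element, because either $a/C$ is itself an axis or $Z/C$ is cyclic. Let $b$ be the preimage of this circle in $N$, or the empty set if there is none. It is disjoint from $a$, and $C$ is transitive on its components. The fixed set of an element of $Z$ is $C$--invariant. Hence the fixed set of every non-trivial $\ell$--element of $Z$ is empty, $a$ or $b$. Since $a$ determines $C$ and $Z$, any element of $G$ preserving $a$ also preserves $b$.

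Call $g\in G$ {\it good} if it is conjugate to an element of order $d$ in $C$ or $C'$. Then $g$ and $g^2$ have the same fixed circle. After conjugating $C'$, some Sylow $\ell$--subgroup $P$ contains the elements of order $d$ in both groups. Let $Q\subset P$ be the stabiliser of the pair $\{a,b\}$.

A good element $g\in Q$ cannot exchange $a$ and $b$. For $g^2$ would then either lie in $Z$ or reverse $a$, and in both cases the fixed circle of $g$ would meet $a\cup b$. So the good elements of $Q$ lie in $Z$, and their axes form the set $\{a\}$ or $\{a,b\}$. The normaliser of $Q$ in $P$ preserves this set, and so it equals $Q$. As $P$ is an $\ell$--group, $Q=P$.

The elements of order $d$ in $C'$ therefore lie in $Z$ and commute with $C$. So $C$ preserves the axis $a'$ of $C'$. Since $n\ge3$ it also preserves the orientation of $a'$, and hence it commutes with all of $C'$.

Finally, any such covering group commuting with $C$ lies in $Z$, so its axis is $a$ or $b$. The pointwise stabiliser of a circle is cyclic, and has at most one subgroup of order $n$.
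\end{proof}

In the next two lemmas, $C$ and $C'$ are any two covering groups of order $n\ge3$ on $M$ having the same pieces, and $K$ and $K'$ are their prime branch knots.

\begin{lemma}\label{match}
We have $K=K'$ in each of the following cases.
\begin{itemize}
\item[\rm(a)] Some JSJ torus is invariant under both groups, and both axes lie on the same side of it.
\item[\rm(b)] The groups have the same hyperbolic root piece, and they agree on it.
\item[\rm(c)] The groups have the same root piece, and it is Seifert fibred with non-empty boundary.
\end{itemize}
\end{lemma}

\begin{proof}
We first prove a statement about branches.

\smallskip
{\it Let $h\colon B\to B'$ be a homeomorphism from a branch for $C$ to a branch for $C'$, both lower or both upper. Suppose their stabilisers have the same order $d$, and $h$ respects the slopes $\tm$ and $\tl$. Then the quotients of $B$ and $B'$ by their stabilisers are homeomorphic, by a map that agrees with $h$ on the rational homology of the boundary and, in the upper case, takes $K$ to $K'$.}
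\smallskip

We induct on the number of pieces. Let $W$ be the piece of $B$ containing $T=\bd B$. After an isotopy, $W'=h(W)$ is a piece. It suffices to find a homeomorphism $\bar h$ between the quotients of $W$ and $W'$ that respects the branch sets and the upper tori, and agrees with $h$ on the rational homology of each boundary torus.

To see this, consider a torus of $\bd W-T$. One of its two slopes is the filling slope, which $h$ respects. The other covers the longitude of the side, in $S^3$, that contains the quotient of $W$. By Mayer--Vietoris this longitude depends only on that quotient, the filling slopes on $\bd W-T$, and the slopes on $T$. So $h$ respects it as well. The induction hypothesis then applies to the adjoining branches. We use it on one branch from each orbit and glue.

Suppose $W$ is hyperbolic. Give $W$ and $W'$ invariant hyperbolic metrics, and isotope $h$ to an isometry. The stabilisers act on $T$ and $h(T)$ by translations through multiples of $\tm/d$. An isometry is determined by its action on a cusp, so $h$ conjugates one stabiliser to the other and descends to $\bar h$. A torus of $\bd W-T$ is upper exactly when its stabiliser is non-trivial and translates along the filling slope. So upper tori are respected.

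Suppose $W$ is Seifert fibred. We check that the two quotients have the same type. The quotient is a composing space exactly when the fibre on $T$ is $\tm$. It then has as many boundary tori as $W$, and a torus of $\bd W-T$ is upper exactly when its filling slope is the fibre. For the other types there are two cases.
\begin{itemize}
\item If $B$ is lower, the fibre on $T$ is parallel to $(pq/d)\tm+\tl$, which gives $pq$. The fibre surface of the torus knot or cable pattern lifts to a horizontal surface of genus $(|p|-1)(q-1)/2$. Its boundary is $\tl$ on $T$, together with $0$ or $q$ further curves respectively. By (E) this determines the type and $(p,q)$.
\item If $B$ is upper, the quotient is a cable piece. The fibre on $T$ is parallel to $(p/n)\tm+q\tl$, which gives $(p,q)$. The piece is the root exactly when $\bd W=T$.
\end{itemize}
Let $\bar h$ be the standard identification of the quotients, matching their boundary tori as $h$ does. Composing with a strong inversion if necessary, we may assume it orients the fibres as $h$ does. Corresponding tori have the same covering degree. On each of them, $h$ and $\bar h$ agree on the oriented fibre and on one other slope, so they agree on homology. The other slope is $\tl$ on $T$, and elsewhere it is the filling slope, except on the upper torus of a composing space. There we use $\tl$, which is homologous in $W$ to the sum of the curves $\tl$ on the other tori. This completes the induction.

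\smallskip
In case (a), the slopes $\tm$ and $\tl$ are the longitudes of the two sides, so they are the same for both groups. Apply the statement to the identity map of each side, and glue. In case (b), the identity of the root piece serves as $\bar h$, and we extend it over the branches as in the inductive step.

In case (c), let the root piece $V$ have boundary tori $T_1,\dots,T_r$. Each group permutes them transitively, with stabilisers of order $d=n/r$. The curves $\tl_i$ are the filling slopes, and we orient them to meet the fibre positively. The fibre on $T_i$ is parallel to $\tm_i+t\tl_i$, where $t=qd/p$. For $C'$ it is likewise parallel to $\tm'_i+t'\tl_i$, where $t'=q'd/p'$. Thus $\tm_i'=\tm_i+(t-t')\tl_i$. Both $\sum\tm_i$ and $\sum\tm_i'$ bound in $V$, since each bounds the preimage of a meridian disc. So their intersection number $\pm r(t-t')$ is zero. Hence $(p,q)=(p',q')$ and $\tm_i=\tm_i'$. The statement above now shows that $K$ and $K'$ are the same cable of the same knot.
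\end{proof}

\begin{lemma}\label{cable}
Suppose $C'$ preserves the root piece $V$ of $C$, and $V/C$ is a cable piece of type $(p,q)$. Then $V/C'$ is not a non-root cable piece. If $V/C'$ is a torus knot exterior, then $n=|p|$.
\end{lemma}

\begin{proof}
Let $B$ be an upper branch for one of the two groups. We claim that {\it there is at most one divisor $x$ of $n$ for which $B$ is the $x$--fold cyclic cover of a knot exterior.} Let $W$ be the piece of $B$ containing $T=\bd B$, and let $l$ be the longitude of $B$.

Suppose $W$ is hyperbolic and there are two such divisors $x>y$. Let $m_x$ and $m_y$ be the lifted meridians. Each forms a basis with $l$, so $m_x=\pm m_y+jl$ for some integer $j$. Consider the group of isometries of $W$ that translate $T$ and respect the filling slopes on $\bd W-T$. By (A), it contains elements translating $T$ through $l/n$, $m_x/x$ and $m_y/y$. Since $x$ divides $n$, it also contains one translating through $m_y/x$. As $x$ does not divide $y$, this descends to a non-trivial isometry of the quotient of $W$ by the $y$--fold covering group. That quotient is the root of a knot exterior, and the isometry translates along the meridian of the knot. After filling, we obtain a rotation of $S^3$ and an invariant unlink whose union with the axis is hyperbolic. This contradicts Lemma \ref{sphere}(b).

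Suppose $W$ is Seifert fibred, and let $x$ be such a divisor. The filling slopes on $\bd W-T$ are then lifts of longitudes of knots, so none is a fibre. Hence, as part of an upper branch, $W$ covers a cable piece, say of type $(p_0,q_0)$. Since $T$ is invariant, $\gcd(n,q_0)=1$, and $W$ has at most two boundary tori. Put $\delta=\gcd(n,p_0)$. The fibre on $T$ is
\begin{equation}\label{fibre}
(p_0/\delta)\,\tm+(nq_0/\delta)\,\tl ,
\end{equation}
at distance $nq_0/\delta$ from $l=\tm$. The piece $W$ is also the $x$--fold cover of a cable space or torus knot exterior, say of type $(P,Q)$. We show that $|P|Q=nq_0$.

If $W$ has two boundary tori, a meridian disc of the first quotient lifts to a horizontal surface of genus $(n-1)(q_0-1)/2$, with $q_0$ boundary curves besides $l$. The fibre surface of the second quotient lifts to one of genus $(|P|-1)(Q-1)/2$, with $Q$ such curves. By (E), $Q=q_0$ and $|P|=n$.

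If $W$ has one boundary torus, (D) shows that its base is planar, with one cone point of order $n/\delta$ and $\delta$ of order $q_0$. By planarity we may assume $\gcd(x,Q)=1$. The second description then gives one cone point of order $|P|/\delta'$ and $\delta'$ of order $Q$, where $\delta'=\gcd(x,P)$. Comparing the largest multiplicities gives $\delta=\delta'$, and then $\{|P|,Q\}=\{n,q_0\}$.

In the second description the distance from the fibre to $l$ is $|P|Q/\gcd(x,PQ)=nq_0/x$. So $x=\delta$, and the claim is proved.

\smallskip
Now suppose $V/C'$ is a non-root cable piece, and let $V$ have $r\ge2$ boundary tori. The group $C$ permutes the $r$ adjoining branches transitively. They are therefore homeomorphic to one another, and are $n/r$--fold covers of a knot exterior. For $C'$, one of them is an upper branch and the others are $n/(r-1)$--fold covers of a knot exterior. This contradicts the claim.

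If $V/C'$ is a torus knot exterior, take $B=V$ and $x=n$ above, so that $\delta=n$ and $|P|Q=nq$. The slope $\tl$ for $C$ is the lifted meridian for $C'$, since each is the longitude of the other side of $\bd V$. Its distance from the fibre is $|p|/n$ by (\ref{fibre}). Computed using $C'$, the same distance is $n/\gcd(n,PQ)=1$. So $n=|p|$.
\end{proof}

\section{An example with three common covers}

Theorem \ref{main} leaves room for two prime knots to share three covers, provided one of them is the double cover. Hyperbolic knots never do so \cite{P2}. Satellites do, in all the degrees that the theorem allows.

\begin{theorem}\label{example}
For any coprime $n,m\ge3$ there are two distinct prime knots that are twins in each of the degrees $2$, $n$ and $m$.
\end{theorem}

Zimmermann \cite{Z1} used three--component links to obtain two common covers, and Paoluzzi \cite{P1} obtained knots sharing the double cover and one other. The new ingredient here is a fourth component, along which we tie a non-invertible knot.

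\begin{proof}
Take the $3$--fold cyclic cover of $S^3$ branched over one component of the Whitehead link. The preimage of the link is a hyperbolic link $L=U\cup A_0\cup A_1\cup A_2$, in which the $A_i$ form a closed chain around the axis $U$. It has the following properties.
\begin{itemize}
\item[(i)] Any two of the $A_i$ are joined by a single clasp and form a Hopf link.
\item[(ii)] For each $i$, the circle $U$ bounds a disc that meets $A_i$ twice and misses the other two. These are the lifts of the twice-punctured disc in the Whitehead link.
\item[(iii)] The covering rotation $\rho$ about $U$ permutes the $A_i$ cyclically.
\item[(iv)] Each transposition of the $A_i$ is induced by a homeomorphism of $(S^3,L)$ reversing $U$. These are the three lifts of a strong inversion of the Whitehead link.
\end{itemize}

Orient $U$, and let $J$ be an oriented knot. Given positive integers $a_0,a_1,a_2$, form the branched cover of $S^3$ with group $\Z/a_0\times\Z/a_1\times\Z/a_2$ in which the meridian of $A_i$ generates the $i$th factor. By (ii), $U$ has linking number zero with each $A_i$, so it lifts homeomorphically, with its orientation and zero framing. Replace a neighbourhood of each lift by the exterior of $J$, exchanging meridian and longitude. Call the result $M(a_0,a_1,a_2;J)$. Reversing $U$ has the same effect as replacing $J$ by its reverse $J^r$.

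Now take $(a_0,a_1,a_2)=(1,n,m)$. By (i) the branched cover is $S^3$, and the preimage $k$ of $A_0$ is connected because $n$ and $m$ are coprime. By (ii) the preimage $\widetilde U$ of $U$ bounds $nm$ disjoint discs, each meeting $k$ twice. So $M(1,n,m;J)$ is again $S^3$, and $k$ becomes a knot $K_J$. It is obtained from $k$ by tying $J$ into each of these $nm$ pairs of strands. By construction,
$$\Sigma_d(K_J)=M(d,n,m;J)\qquad\mbox{for every }d.$$
Choose $J$ non-invertible, for instance the $(3,5,7)$ pretzel knot \cite{T}. Our two knots are $K_J$ and $K_{J^r}$.

The symmetry in (iv) exchanging $A_0$ and $A_1$ lifts to a homeomorphism
$$M(n,n,m;J)\cong M(n,n,m;J^r),$$
and the one exchanging $A_0$ and $A_2$ lifts to a homeomorphism
$$M(m,n,m;J)\cong M(m,n,m;J^r).$$
So the knots have the same covers of degrees $n$ and $m$.

A neighbourhood of one of the $nm$ discs is a ball containing two parallel strands of $k$, encircled by a component of $\widetilde U$. A half-turn about an axis in the plane of the disc preserves this picture and reverses the circle. It moves all four ends of the strands. So a mutation in this ball replaces $J$ by $J^r$ there. Thus $K_{J^r}$ is obtained from $K_J$ by $nm$ mutations, and the two knots have the same double cover \cite{V}.

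It remains to show that they are prime and distinct. Let $\mathcal O$ be the orbifold $S^3-(A_0\cup U)$ with cone orders $n$ and $m$ along $A_1$ and $A_2$. It is hyperbolic by (B), and hence so is its cover $R=S^3-(k\cup\widetilde U)$. Thus $R$ is the root of the exterior of each knot, and both knots are prime.

Suppose $K_J=K_{J^r}$. An equivalence may be assumed to preserve $R$, and so it carries copies of the exterior of $J$ to one another, respecting meridian and longitude. Since $J$ is non-invertible, it also respects their orientations. Its restriction to $R$ therefore takes the oriented meridian and longitude of each component of $\widetilde U$ to the negatives of those of some component. By Mostow rigidity we may replace this restriction by an isometry $g$.

On the cusp of $k$, the isometry $g$ preserves the longitude, so its derivative is $\pm1$. The covering group of $R\to\mathcal O$ acts on this cusp by translations. Hence $g$ normalises that group and descends to $\mathcal O$. As $n\ne m$, the induced map preserves each of $A_1$ and $A_2$. We obtain a homeomorphism of $S^3-L$ that preserves every cusp and acts by $-1$ on the homology of the cusp of $U$.

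Using Mostow rigidity again, replace this homeomorphism by an isometry $f$ of $S^3-L$, and take $\rho$ to be an isometry too. On the cusp of $U$, the map $\rho$ is a translation and $f$ has derivative $-1$. Therefore $f\rho f^{-1}=\rho^{-1}$. But $f$ preserves each $A_i$, while $\rho$ permutes them by a $3$--cycle. This contradiction shows that $K_J\ne K_{J^r}$.
\end{proof}

\section{Concluding Remarks}

The two theorems combine to give the classification stated in the introduction.

\begin{corollary}
A set $S$ of integers greater than $1$ is determining if and only if $S-\{2\}$ has at least three elements, or consists of two elements that are not coprime. In particular, $\{2,\dots,N\}$ is determining if and only if $N\ge5$.
\end{corollary}

\begin{proof}
Such sets are determining by Theorem \ref{main}. Any other set is contained in $\{2,n,m\}$ for some coprime $n,m\ge3$, and so is not determining by Theorem \ref{example}.
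\end{proof}

\noindent{\bf Remark}\quad
A determining set $S$ also extracts all the information that the covers hold about a composite knot. Suppose two arbitrary knots have the same covers in the degrees of $S$. By (C), the prime summands of the cover of a knot are the covers of its prime summands. If some prime knot occurred more often in one of our knots than in the other, it would have a twin in every degree of $S$, contrary to Theorem \ref{main}. So the two knots have the same unoriented prime summands, and hence the same cover in every degree. For example, any two knots with the same $3$--fold and $6$--fold covers have the same $n$--fold cover for all $n$.

\smallskip
The knots of Section 3 share their double cover because they are mutants. We know of no other way to obtain three common covers, and we suggest the following.

\begin{conjecture}\rm
Two prime knots with the same cyclic branched covers in three different degrees are related by a sequence of mutations.
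\end{conjecture}

The companions in our examples have winding number zero, so the knots are not fibred.

\smallskip
\noindent{\bf Question}\quad
Is a fibred prime knot determined by any three of its cyclic branched covers?

\end{document}
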